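\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,fullpage,enumerate}
\usepackage{algorithm,algpseudocode}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{example}[lemma]{Example}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant
\newcommand\eps\varepsilon

\title{On counting the descendants of a numerical semigroup\\ without visiting them}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The number $n_g$ of numerical semigroups of genus $g$ grows like $\varphi^g$, where $\varphi^2=\varphi+1$, and the algorithms that compute it by exploring the semigroup tree inherit this growth. We prove that $n_g$ can be computed exactly, in polynomial space, in time $O((\rho+\eps)^g)$ for every $\eps>0$, where $\rho^5=\rho+1$ and $\rho=1.1673\dots$. This running time is smaller than the cube root of $n_g$.

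The same bound holds for counting the descendants of genus $g$ of any given semigroup, however many generations below it they lie. The semigroups with Frobenius number $F$, whose number is of order $2^{F/2}$, can be counted in time $O(2^{(1/8+\eps)F})$.

The main step shows that, after inexpensive branching, it is enough to guess the status of about one integer for every four known gaps. The remaining choices can then be counted in subexponential time. The result is asymptotic, and its constants are too large to give new values of $n_g$.
\end{abstract}

\section{Introduction}

A {\em numerical semigroup} is a set $\Lambda\subseteq{\mathbb N}$ that contains $0$, is closed under addition and misses only finitely many positive integers, called its {\em gaps}. Its {\em genus} $g(\Lambda)$ is the number of gaps, its {\em Frobenius number} $F$ is the largest gap, its {\em conductor} is $c=F+1$, and its {\em multiplicity} $m$ is its least nonzero element. Filling the largest gap of a semigroup gives another semigroup, its {\em parent}. This arranges all numerical semigroups in a tree, whose level $g$ consists of the $n_g$ semigroups of genus $g$. Bras-Amor\'os \cite{Br:fibonacci} computed $n_g$ for $g\leq 50$ and conjectured that the sequence behaves like the Fibonacci numbers. Zhai \cite{Zhai} proved that $n_g/\varphi^g$ has a positive limit, where $\varphi=1.618\dots$ is the golden ratio, and Liu \cite{Liu} has recently shown that the sequence never decreases. No formula for $n_g$ is known.

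The known values come from increasingly efficient explorations of the tree. Fromentin and Hivert \cite{FromentinHivert} reached genus $67$. Bras-Amor\'os and Fern\'andez-Gonz\'alez introduced the seeds algorithm \cite{seeds} and the RGD algorithm \cite{rgd}. In \cite{ggc}, Bras-Amor\'os expressed the number of great-grandchildren of a semigroup in terms of its seeds, so that the last three generations can be counted without being visited. In \cite{unleaved} she removed the branches that do not arrive at the desired level, and reached genus $77$. The present record is genus $80$, due to Bras-Amor\'os and Torra (see \cite{Liu}).

Skipping a fixed number of generations divides the number of visited nodes only by a constant. An exponential saving is suggested by the work of Zhao \cite{Zhao}, Eliahou and Fromentin \cite{gapsets} and Zhu \cite{Zhu}. The number of semigroups with $c\leq 3m$ obeys the Fibonacci recurrence up to a correction term, and both this term and the number of semigroups with $c>3m$ are exponentially smaller than $n_g$. However, listing these exceptions still takes more than $1.5^g$ steps for large $g$. We are not aware of any earlier bound below this one for the computation of $n_g$.

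We show that any number of generations can be skipped at a much lower cost. Throughout the paper, $\rho=1.1673\dots$ is the real root of
$$\rho^5=\rho+1.$$
We prove that, for every $\eps>0$, the number of descendants of genus $g$ of any numerical semigroup can be computed in time $O((\rho+\eps)^g)$ and in polynomial space. Since $\rho<\varphi^{1/3}=1.1739\dots$, the integer $n_g$ can be computed in time $O(n_g^{1/3})$. The number of semigroups with Frobenius number $F$ is of order $2^{F/2}$ \cite{Backelin}, and we compute it in time $O(2^{(1/8+\eps)F})$.

The algorithm works with partially specified semigroups and has three stages. First, it branches until all but a bounded number of integers take part in few of the pending conditions $x+y=z$. Second, it guesses the status of a set of integers that disposes of the conditions not involving these exceptional integers. Third, it counts the solutions of the remaining conditions, which come from a bounded number of translations and reflections.

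The first stage is a form of the container method of Kleitman and Winston \cite{KW}, applied to sum-free sets by Green \cite{Green}, and is close to the sparsification lemma of Impagliazzo, Paturi and Zane \cite{IPZ}. Containers have been used to design algorithms in \cite{JPP,Zamir}, and have been combined with auxiliary graphs to count maximal sum-free sets in \cite{BLST}. The third stage uses Dirichlet's approximation theorem, as in the rectification argument of Bilu, Lev and Ruzsa \cite{BLR}. The main new ingredient is Theorem~\ref{t:cover}, which bounds the set guessed in the second stage. Its proof uses Fourier smoothing in the manner of Green and Ruzsa \cite{GR}. We give complete proofs of all three stages.

In Section~\ref{s:patterns} we define patterns, which are our partially specified semigroups. In Section~\ref{s:split} we split a pattern into few sparse patterns. In Section~\ref{s:labels} we count the semigroups that fit a pattern with few labels. In Section~\ref{s:densities} we introduce local densities, and in Section~\ref{s:cover} we use them to prove Theorem~\ref{t:cover}. In Section~\ref{s:algorithm} we assemble the algorithm and prove the main result, Theorem~\ref{t:main}. In Section~\ref{s:howfar} we discuss its limits.

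\section{Patterns and their open sums}\label{s:patterns}

Write $[N]=\{1,\dots,N\}$. A {\em pattern} of length $N$ is a partition $\pi=(E,U,G)$ of $[N]$ into {\em elements}, {\em undecided integers} and {\em gaps}. Any of the three parts may be empty. A numerical semigroup {\em fits} $\pi$ if it contains $E$ and all integers larger than $N$, and is disjoint from $G$. We put
$$P_\pi(q)=\sum_{\Lambda\text{ fits }\pi}q^{g(\Lambda)}.$$
Since $x$ and $F-x$ are never both in a semigroup, every gap of a semigroup of genus $g$ is smaller than $2g$. Hence $n_g$ is the coefficient of $q^g$ in $P_\pi$ for $\pi=(\emptyset,[2g],\emptyset)$.

A {\em sum} is an ordered triple $(x,y,z)\in[N]^3$ with $x+y=z$. Its {\em entries} are the {\em summands} $x,y$ and the {\em total} $z$. Observe that
\begin{equation}\label{e:four}
\text{two different integers are both entries of at most four sums.}
\end{equation}
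A sum is {\em open} if $x,y\in E\cup U$ and $z\in G\cup U$, and {\em closed} otherwise. To {\em decide} $t\in U$ is to move it to $E$ or to $G$. This never opens a sum. The semigroups that fit $\pi$ correspond bijectively to the ways of deciding all of $U$ that leave no open sum.

A pattern is {\em stable} if every open sum has at least two different undecided entries. If an open sum has no undecided entry, then no semigroup fits the pattern. If it involves exactly one undecided integer, then this integer is forced: it must go to $G$ if it is a summand, and to $E$ if it is the total. We {\em stabilize} a pattern by making forced decisions for as long as possible. In polynomial time, this either shows that no semigroup fits, in which case we discard the pattern, or gives a stable pattern fitted by the same semigroups.

In a stable pattern, a {\em link} is an open sum that has a decided entry. A link has two different undecided entries, and its only decided entry is called its {\em label}. The label is the sum or the difference of the other two entries.

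\begin{example}
Consider the semigroup $\{0,3,6,8,9,10,\dots\}$, of genus $5$. Take $N=16$, $E=\{3,6\}$ and $G=\{1,2,4,5,7\}$. Stabilizing moves $9$, $12$ and $15$ to $E$. Up to the order of the summands, the open sums are then the links
$$3+8,\quad 3+11,\quad 6+8,\quad 3+10,\quad 3+13,\quad 6+10,$$
together with $8+8$. So the further gaps form initial segments of $8,11,14$ and of $10,13,16$, and $16$ can be a gap only if $8$ is a gap. Therefore
$$P_\pi(q)=q^5\left((1+q+q^2+q^3)^2-q^3\right)=q^5+2q^6+3q^7+3q^8+\cdots.$$
We recover the two children, three grandchildren and three great-grandchildren obtained from the seeds in \cite{ggc}.
\end{example}

\section{Splitting a pattern into sparse patterns}\label{s:split}

Fix $0<\delta<1$ and an integer $D\geq4$. An integer is {\em heavy} for a pattern of length $N$ if it is an entry of at least $\delta N$ open sums, and {\em light} otherwise. A pattern is {\em $(\delta,D)$-sparse} if it is stable and every undecided integer is light and lies in fewer than $8D$ links.

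\begin{lemma}\label{l:sparse}
A $(\delta,D)$-sparse pattern has at most $4D/\delta$ heavy integers and at most $\delta N^2+4DN$ open sums.
\end{lemma}

\begin{proof}
Each link has two undecided entries, so there are at most $4DN$ links. A heavy integer is decided, so it is the label of at least $\delta N$ links. This gives the first bound. An open sum that is not a link has an undecided entry, which is light. This gives the second bound.
\end{proof}

The {\em splitting tree} of $\pi$ has as its root the stabilization of $\pi$. At a node that is not sparse we select an undecided integer $t$, and a family of open sums containing it, by the first of these rules that applies.
\begin{enumerate}[(a)]
\item Take the least undecided $t$ lying in at least $8D$ links, and the family of the links containing $t$.
\item Take the least undecided heavy $t$, and the family of all open sums containing $t$.
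\end{enumerate}
The children of the node are obtained by deciding $t$ in the two possible ways and stabilizing. Discarded patterns are omitted. Every semigroup that fits $\pi$ fits exactly one of the sparse nodes of the tree.

One of the two decisions leaves at least half of the selected family open. It is $t\in E$ if $t$ is a summand in at least half of the family, and $t\in G$ otherwise. We call this decision {\em marked}.

\begin{proposition}\label{p:split}
For every $\eps>0$ there is $D$ such that, for every fixed $\delta$, the splitting tree of any pattern of length $N$ has $O(2^{\eps N})$ nodes.
\end{proposition}

\begin{proof}
We bound the number of marked decisions on a path from the root.

After a marked decision of type (a), at least $4D$ open sums have a single undecided entry. By \eqref{e:four}, stabilization then decides at least $D$ integers. So the path has at most $N/D$ marked decisions of type (a).

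Group the nodes of the path according to the value of $\lfloor 16|U|/(\delta N)\rfloor$. There are at most $16/\delta+1$ groups. Suppose that marked decisions of type (b) are taken at nodes $\pi_1,\dots,\pi_r$ of one group, in this order, on the integers $t_1,\dots,t_r$. Let $i<r$. Just after $t_i$ is decided, it lies in at least $\delta N/2$ open sums. Fewer than $\delta N/16$ integers are decided between $\pi_i$ and $\pi_r$, and by \eqref{e:four} each of them closes at most four of these sums. So $t_i$ is the label of at least $\delta N/4$ links of $\pi_r$. Rule (a) does not apply at $\pi_r$, so $\pi_r$ has at most $4DN$ links. Hence $r-1\leq 16D/\delta$.

The path thus has at most $N/D+(16/\delta+1)(16D/\delta+1)$ marked decisions, which is at most $2N/D$ for large $N$. A node is determined by its depth, which is at most $N$, and by the positions of the marked decisions on the path leading to it. So there are at most
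$$(N+1)\sum_{i\leq 2N/D}\binom Ni\leq (N+1)\,2^{h(2/D)N}$$
nodes, where $h$ is the binary entropy function. It suffices to choose $D$ with $h(2/D)<\eps$.
\end{proof}

\section{Patterns with few labels}\label{s:labels}

We now treat the patterns whose conditions come from a bounded number of translations and reflections. The pattern in the next proposition need not be stable.

\begin{proposition}\label{p:labels}
Fix an integer $K\geq1$. Suppose that we are given a pattern $\pi$ of length $N\geq 2$ and a set $H\subseteq[N]$ with $|H|\leq K$, such that
\begin{equation}\label{e:labels}
x+y\in H\quad\text{or}\quad|x-y|\in H
\end{equation}
whenever two different undecided integers $x,y$ are entries of a common open sum. Then $P_\pi$ can be computed in polynomial space and in time $2^{O(N^{1-1/K}\log N)}$.
\end{proposition}

\begin{proof}
Take a prime $p$ with $N<p\leq 2N$, and let $\|x\|$ be the distance from $x$ to the nearest multiple of $p$. Put $T=\lfloor N^{1/K}\rfloor$, so that $T^K<p$. Divide $[0,p)^{H}$ into $T^{|H|}$ equal cubes. Two of the $p$ points $(\lambda h\bmod p)_{h\in H}$, with $0\leq\lambda<p$, fall in the same cube. Taking their difference we obtain $\lambda\not\equiv0\pmod p$ with
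$$\|\lambda h\|<p/T\qquad\text{for all }h\in H.$$
Such a $\lambda$ is found by trying all residues.

Divide $U$ into the blocks
$$U_i=\{x\in U:\ ip/T\leq\|\lambda x\|<(i+1)p/T\},\qquad 0\leq i\leq T/2.$$
The function $\|\lambda x\|$ takes each value at most twice on $[N]$, so each block has at most $2(p/T+1)=O(N^{1-1/K})$ members. For both choices of the sign we have
$$\big|\,\|\lambda x\|-\|\lambda y\|\,\big|\leq\|\lambda(x\pm y)\|.$$
By \eqref{e:labels}, the undecided entries of any open sum therefore lie in one block or in two consecutive blocks.

Decide the middle block in all possible ways, rejecting those that leave an open sum without undecided entries. No open sum now has undecided entries on both sides of this block. So the polynomial that counts the valid completions by their number of gaps is the product of a polynomial for the blocks on the left and a polynomial for the blocks on the right. We compute both recursively in the same way. The recursion has depth $O(\log N)$, and each call makes $2^{O(N^{1-1/K})}$ further calls. At each level we store one decision of a block and a bounded number of polynomials, with degrees at most $N$ and coefficients at most $2^N$.
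\end{proof}

A sparse pattern satisfies \eqref{e:labels}, with $H$ its set of heavy integers, except for the open sums whose entries are all light. We record these in a graph. The {\em light graph} $\Gamma(\pi)$ has vertex set $U$, and two different vertices are adjacent if they are entries of a common open sum with no heavy entry. A {\em vertex cover} is a set of vertices meeting every edge.

\begin{corollary}\label{c:cover}
Let $\pi$ be $(\delta,D)$-sparse, with $\delta$ and $D$ fixed. Let $\pi'$ be obtained from $\pi$ by deciding, in any way, the integers of a vertex cover of $\Gamma(\pi)$. Then $P_{\pi'}$ can be computed in polynomial space and in time $2^{o(N)}$.
\end{corollary}

\begin{proof}
Let $x\neq y$ be undecided entries of an open sum of $\pi'$. This sum is also open in $\pi$, and $x,y$ are not adjacent in $\Gamma(\pi)$. So the sum has an entry that is heavy for $\pi$. Since $x$ and $y$ are light, this entry is $x+y$ or $|x-y|$. By Lemma~\ref{l:sparse} we can apply Proposition~\ref{p:labels} with $K=\lceil4D/\delta\rceil$.
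\end{proof}

\section{Local densities}\label{s:densities}

Let $\mu$ be a symmetric probability distribution on ${\mathbb Z}$. The {\em local density} of a set $W\subseteq[N]$ is the function
$$d_W(x)=\sum_{h\in{\mathbb Z}}\mu(h)\,1_W(x+h),\qquad x\in{\mathbb Z}.$$
It takes values in $[0,1]$ and satisfies $\sum_xd_W(x)=|W|$. The next lemma chooses $\mu$ so that the number of sums hardly increases when sets are replaced by their local densities. The argument is the standard one with Bohr sets, as in \cite{GR,Green}.

\begin{lemma}\label{l:smooth}
For every $0<\eta<1/3$ there is $L$ with the following property. For all $N$ and all $X,Y\subseteq[N]$, there is a symmetric probability distribution $\mu$ on ${\mathbb Z}$ such that
\begin{enumerate}[(a)]
\item $\mu$ is supported in $[-\eta N,\eta N]$, and $\mu(h)\leq L/N$ for all $h$;
\item $\displaystyle\sum_{x,y\in{\mathbb Z}}d_X(x)\,d_X(y)\,d_Y(x+y)\leq\#\{(x,y)\in X^2:x+y\in Y\}+\eta^5N^2$;
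\item $\displaystyle\sum_{x\in W}(1-d_W(x))\leq\sum_{x\in{\mathbb Z}}d_W(x)(1-d_W(x))$ for every $W\subseteq[N]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\xi=\eta^5$, and write $\hat f(r)=\sum_xf(x)e^{2\pi irx/(3N)}$ for $r$ modulo $3N$. Let $R$ be the set of $r$ with $|\hat1_Y(r)|\geq\xi N$. Parseval's identity gives $|R|\leq3/\xi^2$.

Divide the unit circle into $J=\lceil6\pi/\xi\rceil$ equal arcs. Classify the integers $h\in[0,\eta N]$ according to the arcs that contain the points $e^{2\pi irh/(3N)}$, for $r\in R$. Some class $B$ has at least $N/L$ members, where $L=J^{3/\xi^2}/\eta$. Let $\mu$ be the distribution of $h-h'$, with $h$ and $h'$ independent and uniform in $B$. Then $\mu$ is symmetric and satisfies (a). Moreover,
$$\hat\mu(r)=|\hat1_B(r)|^2/|B|^2\in[0,1]\quad\text{for all }r,\qquad \hat\mu(r)\geq1-2\pi/J\quad\text{for }r\in R.$$
Thus $1-\hat\mu(r)^3\leq\xi$ on $R$, and consequently $|\hat1_Y(r)|\,(1-\hat\mu(r)^3)\leq\xi N$ for every $r$.

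All local densities are supported in $[1-\eta N,N+\eta N]$. In this interval, $x+y\equiv z\pmod{3N}$ implies $x+y=z$. So the left side of (b) differs from the number of pairs on its right side by
$$\left|\frac1{3N}\sum_r\hat1_X(r)^2\,\overline{\hat1_Y(r)}\,(1-\hat\mu(r)^3)\right|\leq\frac{\xi N}{3N}\sum_r|\hat1_X(r)|^2=\xi N|X|\leq\xi N^2.$$
This proves (b). Finally, since $\hat\mu\geq\hat\mu^2$,
$$\sum_{x\in W}d_W(x)=\frac1{3N}\sum_r|\hat1_W(r)|^2\hat\mu(r)\geq\frac1{3N}\sum_r|\hat1_W(r)|^2\hat\mu(r)^2=\sum_xd_W(x)^2.$$
Subtracting both ends from $|W|=\sum_xd_W(x)$ gives (c).
\end{proof}

\section{A small vertex cover of the light graph}\label{s:cover}

The undecided integers of a sparse pattern can be about as numerous as its gaps. We show that a set of at most about a quarter of that size covers the light graph. The idea is that two integers joined by a light edge cannot both have local density substantially above one half. This gives a cover whose size is controlled by the region where the undecided integers have positive local density. That region is almost free of sums, and this forces many gaps.

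\begin{theorem}\label{t:cover}
For every $\eps>0$ there is $\delta>0$ such that the following holds for every fixed $D$ and all sufficiently large $N$. If $\pi=(E,U,G)$ is a $(\delta,D)$-sparse pattern of length $N$, then $\Gamma(\pi)$ has a vertex cover of size at most
$$\min\left\{\frac{|G|}4,\ \frac N8\right\}+\eps N.$$
\end{theorem}

\begin{proof}
Let $0<\eta<1/4$. We write $s\lesssim s'$ to mean $s\leq s'+O(\eta N)$, with an absolute implied constant. At the end, $\eta$ will be a small multiple of $\eps$. Take $L$ from Lemma~\ref{l:smooth} and a rational $\delta$ with $0<\delta\leq\min\{\eta/L,\eta^5\}$. Assume that $N\geq4D/\delta$. Then $\eta N\geq 1$ and, by Lemma~\ref{l:sparse}, there are at most $2\eta^5N^2$ open sums. We may also assume that $U\neq\emptyset$.

Apply Lemma~\ref{l:smooth} to $X=E\cup U$ and $Y=G\cup U$, and put
$$\alpha=d_X,\qquad\beta=d_Y,\qquad\gamma=d_G,\qquad u=d_U.$$
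Clearly $u\leq\alpha$ and $u\leq\beta$. Let $I$ be the set of integers $x$ with $\eta N<x\leq N-\eta N$. It misses $O(\eta N)$ members of $[N]$, and
\begin{equation}\label{e:interior}
\alpha+\gamma=1,\qquad\alpha+\beta=1+u\qquad\text{on }I.
\end{equation}
Let $b$ be the largest light integer of $Y$. All undecided integers are light, so $U\subseteq[1,b]$.

\medskip\noindent{\bf (1) Light integers and local densities.}
For every integer $x$,
\begin{align}
\alpha(x)+\beta(x+a)&\leq1+\eta&&\text{if }a\in X\text{ is light},\label{e:trans}\\
\alpha(x)+\alpha(s-x)&\leq1+\eta&&\text{if }s\in Y\text{ is light}.\label{e:refl}
\end{align}
Indeed, $1_X(x+h)+1_Y(x+h+a)\leq1$ unless $(x+h,a,x+h+a)$ is an open sum. This happens for fewer than $\delta N$ values of $h$, and their total $\mu$-measure is at most $L\delta\leq\eta$. Averaging over $h$ gives \eqref{e:trans}. For \eqref{e:refl}, apply the same argument to $1_X(x+h)+1_X(s-x-h)$ and use the symmetry of $\mu$.

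\medskip\noindent{\bf (2) Construction of the cover.}
For $\theta\in[0,1]$, let $W_\theta$ be the set of $x\in U\cap I$ such that
\begin{enumerate}[(i)]
\item $\alpha(x)>1-\theta+\eta$,
\item $\beta(x)>\theta+\eta$,
\item $\alpha(x)>\theta+\eta$ whenever $x\leq b/2$.
\end{enumerate}
No two members of $W_\theta$ are adjacent. To see this, consider an open sum with no heavy entry. If a summand $x$ and the total $z$ are in $W_\theta$, then $z-x$ is a light member of $X$, and (i) for $x$ together with (ii) for $z$ contradicts \eqref{e:trans}. If two summands $x<y$ are in $W_\theta$, then $x+y$ is a light member of $Y$. Hence $x\leq b/2$, and (iii) for $x$ together with (i) for $y$ contradicts \eqref{e:refl}. So $U\setminus W_\theta$ is a vertex cover for every $\theta$.

Choose $\theta$ uniformly at random and let $x\in U\cap I$. By \eqref{e:interior}, the probability that (i) or (ii) fails is at most
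$$(1-\alpha(x)+\eta)+(1-\beta(x)+\eta)=1-u(x)+2\eta.$$
Put $U'=U\cap[1,b/2]$ and $u'=d_{U'}$, so that $u'\leq u\leq\alpha$. Condition (iii) can fail only for $x\in U'$, and it does so with probability at most $1-u'(x)+\eta$. By Lemma~\ref{l:smooth}(c), some $\theta$ gives a vertex cover $C$ with
\begin{equation}\label{e:C}
|C|\lesssim\sum_{x\in U}(1-u(x))+\sum_{x\in U'}(1-u'(x))\leq\sum_xu(x)(1-u(x))+\sum_xu'(x)(1-u'(x)).
\end{equation}

\medskip\noindent{\bf (3) The region of positive density.}
Let
$$A=\{x:\alpha(x)\geq\eta\},\qquad Z=\{x:\beta(x)\geq\eta\}.$$
Call a triple $(x,y,x+y)$ {\em bad} if $x,y\in A$ and $x+y\in Z$. By Lemma~\ref{l:smooth}(b), there are at most $\eta^{-3}\cdot3\eta^5N^2=3\eta^2N^2$ bad triples. So at most $\eta N$ integers lie in more than $9\eta N$ bad triples. Define
$$M=\{x\in I:\ x\leq b,\ u(x)\geq\eta,\ x\text{ lies in at most }9\eta N\text{ bad triples}\},\qquad M'=M\cap[1,b/2].$$
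Notice that $M\subseteq A\cap Z$.

The function $u$ vanishes beyond $b+\eta N$, and $u'$ vanishes beyond $b/2+\eta N$. So all but $O(\eta N)$ of the integers with $u\geq\eta$ are in $M$, and all but $O(\eta N)$ of those with $u'\geq\eta$ are in $M'$. The integers with $u<\eta$ contribute $O(\eta N)$ to the first sum on the right of \eqref{e:C}, and those with $u'<\eta$ contribute $O(\eta N)$ to the second. Since $t(1-t)\leq1/4$, we obtain
\begin{equation}\label{e:CM}
4|C|\lesssim|M|+|M'|.
\end{equation}

\medskip\noindent{\bf (4) Differences and sums.}
We construct two sets $M^-\subseteq I\setminus A$ and $M^+\subseteq(I\cap[1,b])\setminus Z$ with
\begin{equation}\label{e:pm}
|M|\lesssim|M^-|,\qquad 2|M'|\lesssim|M^+|.
\end{equation}
We take $M^-$ empty if $M$ is empty, and $M^+$ empty if $M'$ is empty.

Let $f=\max M$. The $|M|-1$ differences $f-x$, with $x\in M\setminus\{f\}$, belong to $[N]$. If $f-x\in A$, then $(x,f-x,f)$ is bad, and this occurs for at most $9\eta N$ values of $x$. Let $M^-$ be the set of these differences that lie in $I\setminus A$.

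Let $x_0=\min M'$ and $x_1=\max M'$. The sets $x_0+M'$ and $x_1+M'$ have only $x_0+x_1$ in common, so their union consists of $2|M'|-1$ integers of $[1,b]$. Each of these that lies in $Z$ is the total of a bad triple containing $x_0$ or $x_1$, so at most $18\eta N$ of them do. Let $M^+$ be the part of the union that lies in $I\setminus Z$. This proves \eqref{e:pm}.

By \eqref{e:interior},
\begin{equation}\label{e:pure}
\gamma>1-\eta\quad\text{on }M^-,\qquad\alpha>1-\eta\quad\text{on }M^+.
\end{equation}
In particular $M^+\subseteq A$, and so the three sets $M$, $M^-$, $M^+$ are pairwise disjoint. They are contained in $[N]$. Hence \eqref{e:pm} gives
\begin{equation}\label{e:N}
|M|+|M'|\lesssim N/2.
\end{equation}

\medskip\noindent{\bf (5) Two counts of the gaps.}
Summing $\gamma$ over the disjoint sets $M^-$ and $M$, and using \eqref{e:pm} and \eqref{e:pure}, we get
\begin{equation}\label{e:first}
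|M|+\sum_{x\in M}\gamma(x)\lesssim\sum_x\gamma(x)=|G|.
\end{equation}
Next, if $x\in X$ and $x<b$, then either $b-x\in G$ or $(x,b-x,b)$ is an open sum. Since $b$ is light, it follows that $|X\cap[1,b-1]|\leq|G|+\delta N$. Summing $\alpha$ over the disjoint subsets $M^+$ and $M$ of $[1,b]$, we get
\begin{equation}\label{e:second}
2|M'|+\sum_{x\in M}\alpha(x)\lesssim\sum_{x\leq b}\alpha(x)\leq|X\cap[1,b+\eta N]|\lesssim|G|.
\end{equation}
We have $\alpha+\gamma=1$ on $M$. So, adding \eqref{e:first} and \eqref{e:second} and dividing by two,
\begin{equation}\label{e:G}
|M|+|M'|\lesssim|G|.
\end{equation}
By \eqref{e:CM}, \eqref{e:N} and \eqref{e:G}, we have $|C|\leq\min\{|G|/4,N/8\}+O(\eta N)$. The theorem follows by taking $\eta$ to be a sufficiently small multiple of $\eps$.
\end{proof}

\section{The counting algorithm}\label{s:algorithm}

The procedure is given in Algorithm~\ref{a:count}. It does not compute local densities, which are only needed for its analysis. It finds a minimum vertex cover by the following standard search.

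To find a cover with at most $k$ vertices, take a vertex of degree at least two and try in turn to put in the cover either this vertex or all its neighbours. This lowers $k$ by one or by at least two. If there is no such vertex, the graph is a matching and the problem is trivial. Trying $k=0,1,2,\dots$, we find a minimum cover $C$ in polynomial space and in time $\varphi^{|C|}N^{O(1)}$.

\begin{algorithm}
\caption{Count the semigroups of genus $g$ that fit a pattern $\pi$.}\label{a:count}
\textbf{Input:} $\pi$, $g$, and the fixed parameters $\delta$, $D$
\begin{algorithmic}
\State $n=0$
\For{each sparse node $\sigma=(E,U,G)$ of the splitting tree of $\pi$ with $|G|\leq g$, depth first}
\State find a minimum vertex cover $C$ of $\Gamma(\sigma)$
\For{each $C'\subseteq C$ with $|C'|\leq g-|G|$}
\State $\sigma'=(E\cup(C\setminus C'),\ U\setminus C,\ G\cup C')$
\State compute $P_{\sigma'}$ by Corollary~\ref{c:cover}, and add its coefficient of $q^g$ to $n$
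\EndFor
\EndFor
\State \Return $n$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{t:main}
For every $\eps>0$ there is a deterministic algorithm that, given a pattern of length $N$ and an integer $0\leq g\leq N$, computes the number of numerical semigroups of genus $g$ that fit the pattern. It uses space polynomial in $N$ and time
$$O\left(2^{\eps N}\min\{\rho^{g},\,2^{N/8}\}\right).$$
\end{theorem}

\begin{proof}
Take $D$ from Proposition~\ref{p:split} and $\delta$ from Theorem~\ref{t:cover}, and run Algorithm~\ref{a:count}. A semigroup of genus $g$ that fits $\pi$ fits exactly one sparse node $\sigma$, and this node has $|G|\leq g$. The semigroup then fits exactly one of the patterns $\sigma'$ formed from $\sigma$. So the output is correct. All the steps use polynomial space.

The traversal of the splitting tree visits $O(2^{\eps N})$ nodes and spends polynomial time passing from one to the next. Consider a sparse node with $|G|\leq g$, and assume that $N$ is large. By Theorem~\ref{t:cover},
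$$|C|\leq\min\{|G|/4,\ N/8\}+\eps N.$$
Since $\varphi^{1/4}<\rho$ and $\varphi<2$, the search for $C$ takes time at most $2^{\eps N}\min\{\rho^g,2^{N/8}\}N^{O(1)}$.

The number of sets $C'$ is at most $2^{|C|}\leq2^{N/8+\eps N}$. As $1+\rho^{-1}=\rho^4<2$, it is also at most
$$\sum_{C'\subseteq C}\rho^{\,g-|G|-|C'|}=\rho^{\,g-|G|}(1+\rho^{-1})^{|C|}=\rho^{\,g-|G|+4|C|}\leq2^{\eps N}\rho^{\,g}.$$
These sets can be listed with polynomial delay, and by Corollary~\ref{c:cover} each of them is processed in time $2^{o(N)}$.

The total time is thus $O(2^{3\eps N}\min\{\rho^g,2^{N/8}\})$. Replacing $\eps$ by $\eps/3$ finishes the proof.
\end{proof}

\begin{corollary}\label{c:ng}
For every $\eps>0$, each of the following can be computed in space polynomial in $g$ and in time $O((\rho+\eps)^g)$.
\begin{enumerate}[(a)]
\item The number $n_g$. In particular, it can be computed in time $O(1.168^g)$, which is $O(n_g^{1/3})$.
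\item The number of descendants of genus $g$ of a given numerical semigroup of genus smaller than $g$.
\item The number of semigroups of genus $g$ with a given multiplicity and a given Frobenius number.
\item For a given $i\leq n_g$, the $i$th semigroup of genus $g$, in the lexicographic order of the indicator sequences of the gaps.
\end{enumerate}
\end{corollary}

\begin{proof}
In all cases we apply Theorem~\ref{t:main} with $N=2g$. For (a) we take $E=G=\emptyset$, and the last assertion follows from Zhai's theorem. For (b), the descendants of a semigroup $\Lambda$ with conductor $c$ are the other semigroups that agree with $\Lambda$ below $c$. So we decide the integers of $[c-1]$ as they are in $\Lambda$. For (c), we require $m$ and the integers beyond $F$ to be elements, and $F$ and the positive integers below $m$ to be gaps. For (d), we decide $1,2,\dots,2g$ in this order, with one count for each decision.
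\end{proof}

Part (d), applied to a random index, produces an exactly uniform random semigroup of genus $g$.

\begin{corollary}
For every $\eps>0$, the number of numerical semigroups with Frobenius number $F$, and their distribution by genus, can be computed in polynomial space and in time $O(2^{(1/8+\eps)F})$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{t:main} to the pattern $(\emptyset,[F-1],\{F\})$ for each $g\leq F$.
\end{proof}

\section{How far can we get?}\label{s:howfar}

Theorem~\ref{t:main} lowers the exponent of the cost of computing $n_g$ to less than a third of the exponent of $n_g$ itself. It does not provide a faster program in the range that can be computed today. In our proof $1/\delta$ is exponential in a power of $1/\eps$, the number $K$ of labels allowed is larger than $1/\delta$, and Proposition~\ref{p:labels} saves nothing until $N^{1/K}$ is large. We have not implemented the algorithm. The results do not settle the inequality $n_g\geq n_{g-1}+n_{g-2}$ for all $g$, nor Wilf's conjecture, which are the main motivations for the computations in the literature. (For the latter, see the recent finiteness theorem of Svoray \cite{Svoray}.)

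The only exponential cost that does not shrink with $\eps$ is that of finding and deciding the vertex cover. By \eqref{e:C}, the cover is large only when the undecided integers have local density bounded away from both $0$ and $1$ on a large region. For some natural families no cover is needed at all.

\begin{corollary}
For fixed $K\geq1$, the semigroups of genus $g$ that have at most $K$ nonzero elements smaller than half their Frobenius number can be counted in time $2^{O(g^{1-1/K}\log g)}$.
\end{corollary}

\begin{proof}
There are $g^{O(1)}$ choices for $F<2g$ and for the set $E$ of those elements. For each choice take the pattern of length $F$ with elements $E$ and $U=\{x:F/2<x<F\}$. If two different undecided integers are entries of an open sum, then one is a summand, the other is the total, and their difference is in $E$. So Proposition~\ref{p:labels} applies with $H=E$.
\end{proof}

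We do not know whether $n_g$ itself can be computed in time $2^{o(g)}$.

\end{document}
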